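\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}{\mathbf{Vol}}
\newcommand{\one}{\mathbf{1}}

\title{Overlapping a convex body with its reflection:\\
the simplex is a strict local minimizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\noindent\footnotesize
\emph{2020 Mathematics Subject Classification.} 52A40, 52A20, 52A38, 60E15.\\
\emph{Key words and phrases.} convex body, centroid, intersection volume,
Kovner--Besicovitch measure, F\'ary--R\'edei conjecture, convex order.\par}

\begin{abstract}
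How much of its volume can a convex body $K\subset\R^n$ share with a
translate of $-K$? The F\'ary--R\'edei conjecture of 1950 says that simplices
share the least. We prove the conjecture, with its equality case, for all
bodies within Banach--Mazur distance $1+\frac1{40n^4}$ of a simplex, in every
dimension. The gain over the simplex is at least linear in the volume deficit.
In a smaller neighborhood, aligning the centroids already suffices. The proof
uses a sharp comparison between the means of a convex function over a simplex
and over its truncations. We also show that centroid alignment captures at
least $(2/e)^N$ of any polytope with $N$ facets, which gives the conjectured
exponential rate when $N=n+o(n)$. We do not settle the conjecture for general
bodies.
\end{abstract}

\section{Introduction}

This paper concerns a special case of the maximum overlap problem.

\medskip\noindent
{\bf Given}: a convex body $K\subset\R^n$, $n\ge2$, that is, a compact convex
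set with non-empty interior.

\medskip\noindent
{\bf Goal}: Choose $z\in\R^n$ to maximize $\Vol\bigl(K\cap(2z-K)\bigr)$.

\medskip

The optimal intersection is the largest centrally symmetric subset of $K$. The
fraction of $K$ that it occupies is the {\em Kovner--Besicovitch measure}
$\rho(K)$. Following Feldman \cite{feldman}, we call the choice of the centroid
for $z$ the {\em lazy strategy}. On a simplex the lazy strategy is optimal, by
symmetry and the Brunn--Minkowski inequality, and it captures the fraction
\[
\sigma_n=\sum_{0\le j\le (n+1)/2}(-1)^j\binom{n+1}{j}
\Bigl(1-\frac{2j}{n+1}\Bigr)^n\;\sim\;\sqrt3\,\Bigl(\frac2e\Bigr)^{n+1}.
\]
Thus $\sigma_2=2/3$ and $\sigma_3=1/2$. The F\'ary--R\'edei conjecture
\cite{faryredei,grunbaum} asserts that $\rho(K)\ge\sigma_n$ for every $K$.

Can a small change in a simplex make it less symmetric?

\begin{theorem}\label{thm:main}
Let $\Delta$ be a simplex of least volume containing $K$, placed with its
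centroid at the origin, and write $\Vol(K)=(1-\varepsilon)\Vol(\Delta)$. If
$\Delta\subseteq\bigl(1+\frac1{20n^2}\bigr)K$, then
\[
\rho(K)\;\ge\;\frac{\Vol(K\cap-K)}{\Vol(K)}\;\ge\;
\sigma_n\Bigl(1+\frac{\varepsilon}{7n}\Bigr).
\]
\end{theorem}

Write $d(K)$ for the Banach--Mazur distance from $K$ to a simplex: the least
$\lambda$ such that $S\subseteq K\subseteq\lambda S+x$ for some simplex $S$ and
some $x\in\R^n$.

\begin{corollary}\label{cor:bm}
If $d(K)\le1+\frac1{40n^4}$, then $\rho(K)\ge\sigma_n$, with equality only when
$K$ is a simplex.
\end{corollary}

In the plane the conjecture is a theorem of Kovner, Besicovitch and F\'ary; see
\cite{besicovitch,grunbaum}. To our knowledge it is open for every $n\ge3$, and
we know of no earlier proof of local minimality in those dimensions. Stein
\cite{stein} proved $\rho(K)\ge2^{-n}$, and Milman and Pajor \cite{milmanpajor}
obtained the same bound for the lazy strategy. Huang, Slomka, Tkocz and Vritsiou
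\cite{hstv} gained a factor $e^{c\sqrt n}$. The work of Campos, van Hintum,
Morris and Tiba \cite{chmt}, combined with the slicing theorem of Klartag and
Lehec \cite{klartaglehec}, raises that factor to $e^{cn}$. Feldman
\cite{feldman} showed that the sharp efficiency of the lazy strategy on
arbitrary finite families is $\bigl(\frac2{n+1}\bigr)^n$, and noted that his
method gives only this weaker bound for $\rho$. None of these estimates is sharp
at the simplex when $n\ge3$.

Other conjectures with extremal simplices have recently been resolved, among
them Godbersen's \cite{kotrbaty} and, according to the preprint
\cite{openai}, Mahler's. The closest precedents for Theorem~\ref{thm:main} are
the local theorems for Mahler's problem, due to Nazarov, Petrov, Ryabogin and
Zvavitch \cite{nprz} at the cube and to Kim and Reisner \cite{kimreisner} at the
simplex. We follow their general plan of normalizing the body so that it touches
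the model polytope at distinguished points, and then isolating a favorable
first-order term.

We also prove two results for the lazy strategy. The second is not
perturbative.

\begin{theorem}\label{thm:lazy}
For each $n\ge2$ there is $\eta_n>0$ with the following property. If $K$ has
centroid $0$ and $d(K)\le1+\eta_n$, then $\Vol(K\cap-K)\ge\sigma_n\Vol(K)$, with
equality only when $K$ is a simplex.
\end{theorem}

\begin{theorem}\label{thm:facets}
If $K\subset\R^n$ is a polytope with centroid $0$ and $N$ facets, then
\[
\Vol(K\cap-K)\;\ge\;\Bigl(\frac2e\Bigr)^N\Vol(K).
\]
\end{theorem}

For simplices, Theorem~\ref{thm:facets} loses only a factor $\sqrt3+o(1)$, so
the base $2/e$ is best possible. These results fall short of the full
conjecture, and they do not improve the known bound for arbitrary bodies.

Section~\ref{sec:trunc} proves the comparison inequality for truncated
simplices. Section~\ref{sec:main} applies it to each facet of $\Delta$, proving
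Theorem~\ref{thm:main} and Corollary~\ref{cor:bm}. Section~\ref{sec:lazy} treats
the lazy strategy, and Section~\ref{sec:questions} lists what remains open.

\section{Truncated simplices}\label{sec:trunc}

For $k\ge1$ and $\tau>1$ put
\[
T_k=\Bigl\{u\in\R^k:\ u_i\ge0,\ \sum_iu_i=k\Bigr\},\qquad
T_k^\tau=\{u\in T_k:\ u_i\le\tau\text{ for all }i\}.
\]
Both sets have centroid $\one=(1,\ldots,1)$. Write $\E$ and $\E_\tau$ for the
uniform averages over $T_k$ and $T_k^\tau$, and let $r(u)=1-\min_iu_i$.

\begin{proposition}\label{prop:compare}
Let $k\ge2$ and $\tau>1$. Then $\E_\tau r\le\E r=1-\frac1k$, and every
continuous convex $\varphi:T_k\to\R$ satisfies
\begin{equation}\label{eq:compare}
\E_\tau\varphi-\varphi(\one)\;\le\;\frac{\E_\tau r}{\E r}\,
\bigl(\E\varphi-\varphi(\one)\bigr).
\end{equation}
In particular $\E_\tau\varphi\le\E\varphi$.
\end{proposition}

The choice $\varphi=r$ shows that the factor in \eqref{eq:compare} is sharp.

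\begin{proof}
The last assertion follows from the others, since $\E\varphi\ge\varphi(\one)$ by
Jensen's inequality. It is trivial for $k=1$, where $T_1$ is a point. We use
induction on $k$, and normalize $\varphi(\one)=0$.

Write $u=\one+r(\theta-\one)$, with $r=r(u)\in[0,1]$ and $\theta$ in the relative
boundary of $T_k$. For uniform $u\in T_k$, the variables $r$ and $\theta$ are
independent, $r$ has density $(k-1)r^{k-2}$, and $\theta$ is uniform. Hence
$\E r=1-\frac1k$. Set
\[
\Phi(r)=\E_\theta\,\varphi\bigl(\one+r(\theta-\one)\bigr).
\]
This function is convex and vanishes at $0$, so $\Phi(r)/r$ is non-decreasing.

The condition $u\in T_k^\tau$ reads $\max_i\theta_i\le1+(\tau-1)/r$. For fixed
$r$, let $p(r)$ be its probability, a non-increasing function of $r$. Each facet
of $T_k$ is a copy of $T_{k-1}$ scaled by $k/(k-1)$. When $p(r)>0$, the condition
cuts the same truncation out of each of these copies. Apply the induction
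hypothesis on each facet to the convex function
$\theta\mapsto\varphi(\one+r(\theta-\one))$. It shows that the mean of $\varphi$,
given $r$ and given $u\in T_k^\tau$, is at most $\Phi(r)$. Therefore
\[
\E_\tau\varphi\;\le\;
\frac{\int_0^1\Phi\,p\,r^{k-2}\,dr}{\int_0^1p\,r^{k-2}\,dr}.
\]
Chebyshev's integral inequality for the measure $r^{k-1}dr$ and the oppositely
monotone functions $\Phi/r$ and $p$ gives
\[
\int_0^1\Phi\,p\,r^{k-2}\,dr\;\le\;
\frac{\int_0^1\Phi\,r^{k-2}\,dr}{\int_0^1r^{k-1}\,dr}\int_0^1p\,r^{k-1}\,dr
\;=\;\frac{\E\varphi}{\E r}\int_0^1p\,r^{k-1}\,dr .
\]
Dividing by $\int_0^1p\,r^{k-2}dr$ proves \eqref{eq:compare}. The same
inequality, for the measure $r^{k-2}dr$ and the functions $r$ and $p$, gives
$\E_\tau r\le\E r$.
\end{proof}

To use this we must bound $\E_\tau r$ away from $\E r$.

\begin{lemma}\label{lem:min}
For $k\ge2$ and $1<\tau<2$,
\[
\E_\tau\min_iu_i\;\ge\;\frac\tau k\bigl(1-(\tau-1)^k\bigr).
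\]
\end{lemma}

\begin{proof}
Let $f$ be the density of a sum of $k$ independent variables uniform on $[0,1]$.
It is log-concave and symmetric about $k/2$. For $0\le s<1$, the set
$\{u\in T_k^\tau:\min_iu_i\ge s\}$ is a section of the cube $[s,\tau]^k$. Up to a
factor depending only on $k$, its volume is
\[
(\tau-s)^{k-1}\,f\Bigl(k\,\frac{1-s}{\tau-s}\Bigr).
\]
As $s$ increases from $0$ to $\tau(2-\tau)$, the argument of $f$ decreases from
$k/\tau$ to $k-k/\tau$. On that interval $f\ge f(k/\tau)$. Thus, for these $s$,
the event $\min_iu_i\ge s$ has probability at least $(1-s/\tau)^{k-1}$ in
$T_k^\tau$. Integrate over $0\le s\le\tau(2-\tau)$.
\end{proof}

From now on fix
\[
\delta_0=\frac1{20n^2},\qquad \tau_0=\frac{2n}{n+1},\qquad
\tau_1=\frac{(2+\delta_0)n}{n+1}.
\]
Note that $1<\tau_0<\tau_1<2$.

\begin{lemma}\label{lem:numbers}
The $(n-1)$-volume of $T_n^{\tau_1}$ is at most $e^{n\delta_0}$ times that of
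$T_n^{\tau_0}$. If $\varphi$ is continuous and convex on $T_n$ and
$\varphi(\one)=0$, then
\[
\E_{\tau_1}\varphi\;\le\;\Bigl(1-\frac2{7n}\Bigr)\E\varphi .
\]
\end{lemma}

\begin{proof}
Dilate $T_n^{\tau_0}$ about $\one$ by the factor
$\frac{\tau_1-1}{\tau_0-1}=1+\frac{n\delta_0}{n-1}$. The image contains
$T_n^{\tau_1}$, which proves the first claim. Next,
\[
(\tau_1-1)^n=\Bigl(\frac{n-1}{n+1}\Bigr)^n\Bigl(1+\frac{n\delta_0}{n-1}\Bigr)^n
\le e^{-2+1/20}<\frac17 .
\]
Lemma~\ref{lem:min} now gives $n\,\E_{\tau_1}\min_iu_i\ge\frac{12n}{7(n+1)}$, and
so
\[
1-\frac{\E_{\tau_1}r}{\E r}
=\frac{n\,\E_{\tau_1}\min_iu_i-1}{n-1}
\ge\frac{5n-7}{7(n^2-1)}\ge\frac2{7n}.
\]
The last step is $(3n-1)(n-2)\ge0$. Apply Proposition~\ref{prop:compare}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Preliminaries}

We quote a classical fact \cite{klee}: {\em if $\Delta$ is a simplex of least
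volume containing a convex body $K$, then the centroid of every facet of $\Delta$
belongs to $K$.}

All our statements are affinely invariant. We therefore identify $\R^n$ with
$H=\{x\in\R^{n+1}:\sum_jx_j=0\}$ and take
\[
\Delta=\{x\in H:\ x_j\ge-1\text{ for all }j\},\qquad
J=\Delta\cap-\Delta=\{x\in H:\ |x_j|\le1\text{ for all }j\}.
\]
For $t\ge1$ let $B_t=\{y\in\partial\Delta:\max_jy_j\le t\}$, and let $p_t$ be the
fraction of the area of $\partial\Delta$ that it occupies. The boundary of $J$ is
the union of $B_1$ and $-B_1$, which meet in a null set. All facets of $\Delta$
lie at the same distance from the origin, so
\begin{equation}\label{eq:J}
\Vol(J)=\sigma_n\Vol(\Delta)=2p_1\Vol(\Delta).
\end{equation}
The coordinates $u_i=\frac n{n+1}(y_i+1)$, $i\ne j$, identify the facet
$\{y_j=-1\}$ with $T_n$, and its centroid with $\one$. They carry the parts of
$B_1$ and $B_{1+\delta_0}$ in that facet to $T_n^{\tau_0}$ and $T_n^{\tau_1}$,
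respectively.

\subsection{Comparing the two losses}

Passing from $\Delta$ to $K$ reduces both the volume and the overlap with the
reflected body. We show that the overlap loses the smaller proportion. The center
of reflection is left free for use in Section~\ref{sec:lazy}.

\begin{proposition}\label{prop:loss}
Suppose that $K\subseteq\Delta\subseteq(1+\delta)K$ and that $K$ contains the
centroids of the facets of $\Delta$. Write $\Vol(K)=(1-\varepsilon)\Vol(\Delta)$.
Let $z\in H$ and $\gamma=\max_j|z_j|$, and assume
$(1+\delta)(1+2\gamma)\le1+\delta_0$. Then
\[
\Vol\bigl(K\cap(2z-K)\bigr)\;\ge\;\Vol\bigl(\Delta\cap(2z-\Delta)\bigr)
-\Bigl(1-\frac1{7n}\Bigr)\varepsilon\,\Vol(J).
\]
\end{proposition}

\begin{proof}
Let $\psi=\|\cdot\|_K-1$, where $\|\cdot\|_K$ is the gauge of $K$. The function
$\psi$ is convex. On $\partial\Delta$ it takes values in $[0,\delta]$, and it
vanishes at the centroid of each facet. Write $\E_\partial$ for the uniform
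average over $\partial\Delta$. In polar coordinates, the part of
$\Delta\setminus K$ lying in the cone over a Borel set $B\subseteq\partial\Delta$
has volume
\begin{equation}\label{eq:polar}
\Vol(\Delta)\;\E_\partial\bigl[\bigl(1-(1+\psi)^{-n}\bigr)1_B\bigr].
\end{equation}
For $0\le\psi\le\delta_0$, the mean value theorem gives
\begin{equation}\label{eq:mvt}
e^{-(n+1)\delta_0}\,n\psi\;\le\;1-(1+\psi)^{-n}\;\le\;n\psi .
\end{equation}

\smallskip\noindent
{\em The loss of volume.}
Take $B=\partial\Delta$ in \eqref{eq:polar} and use the left side of
\eqref{eq:mvt}:
\begin{equation}\label{eq:volloss}
n\,\E_\partial\psi\;\le\;e^{(n+1)\delta_0}\,\varepsilon .
\end{equation}

\smallskip\noindent
{\em The loss of overlap.}
Put $W=(\Delta\setminus K)\cap(2z-\Delta)$. A point of $\Delta\cap(2z-\Delta)$
that is missing from $K\cap(2z-K)$ lies in $W$ or in $2z-W$. So the overlap loses
at most $2\Vol(W)$.

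Write $x\in W$ as $x=sy$ with $y\in\partial\Delta$. Since $x\notin K$, we have
$s>1/(1+\delta)$. Since $x\in2z-\Delta$, every $x_j$ is at most $1+2\gamma$. Thus
$y\in B_t$ for $t=1+\delta_0$. By \eqref{eq:J}, \eqref{eq:polar} and the right
side of \eqref{eq:mvt},
\[
\frac{2\Vol(W)}{\Vol(J)}\;\le\;\frac n{p_1}\,\E_\partial[\psi\,1_{B_t}].
\]
Lemma~\ref{lem:numbers}, applied to $\psi$ on each facet, gives
\[
\E_\partial[\psi\,1_{B_t}]\le p_t\Bigl(1-\frac2{7n}\Bigr)\E_\partial\psi,
\qquad p_t\le e^{n\delta_0}p_1 .
\]
Combine these with \eqref{eq:volloss} and $(2n+1)\delta_0\le\frac1{8n}$:
\[
\frac{2\Vol(W)}{\Vol(J)}
\;\le\;\exp\Bigl(\frac1{8n}-\frac2{7n}\Bigr)\varepsilon
\;=\;\exp\Bigl(-\frac9{56n}\Bigr)\varepsilon
\;\le\;\Bigl(1-\frac1{7n}\Bigr)\varepsilon .
\]
For the last step use $e^{-a}\le1-a+a^2/2$ with $a=\frac9{56n}\le\frac9{112}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
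Proposition~\ref{prop:loss} applies with $z=0$ and $\delta=\delta_0$. It gives
\[
\Vol(K\cap-K)\;\ge\;\Bigl(1-\varepsilon+\frac\varepsilon{7n}\Bigr)
\sigma_n\Vol(\Delta).
\]
Divide by $\Vol(K)=(1-\varepsilon)\Vol(\Delta)$.
\end{proof}

\subsection{The Banach--Mazur neighborhood}

\begin{lemma}\label{lem:bm}
Let $\Delta$ be a simplex of least volume containing $K$, with centroid $0$. Put
$\omega=d(K)^n-1$. If $n\omega<1$, then
\[
\Delta\subseteq(1+\delta)K\qquad\text{for}\qquad
\delta=\frac{(n+1)\omega}{1-n\omega}.
\]
\end{lemma}

\begin{proof}
Choose a simplex $S$ with $S\subseteq K\subseteq d(K)S+x$. Then
$S\subseteq\Delta$ and $\Vol(\Delta)\le(1+\omega)\Vol(S)$.

Let $\beta$ be any barycentric coordinate of $S$, with maximum $\beta_+\ge1$ and
minimum $\beta_-\le0$ on $\Delta$. Form the two cones over the facet
$S\cap\{\beta=0\}$ whose apexes are points of $\Delta$ attaining these values.
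They lie in $\Delta$, have disjoint interiors, and have total volume
$(\beta_+-\beta_-)\Vol(S)$. Hence $\beta_+-\beta_-\le1+\omega$, and
$\beta\ge-\omega$ on $\Delta$.

Averaging over the vertices of $\Delta$ gives $\beta(0)\ge(1-n\omega)/(n+1)$. For
$v\in\Delta$ it follows that
\[
\beta\Bigl(\frac v{1+\delta}\Bigr)=\frac{\beta(v)+\delta\beta(0)}{1+\delta}\ge0 .
\]
This holds for every $\beta$, so $v/(1+\delta)\in S\subseteq K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bm}]
Here $\omega\le\exp\bigl(\frac1{40n^3}\bigr)-1\le\frac1{39n^3}$. Since
$n+1\le\frac32n$ and $n\omega\le\frac1{156}$, Lemma~\ref{lem:bm} gives
$\delta\le\delta_0$. Theorem~\ref{thm:main} yields $\rho(K)\ge\sigma_n$. Equality
forces $\varepsilon=0$, that is, $K=\Delta$.
\end{proof}

\section{Two settings in which the lazy strategy suffices}\label{sec:lazy}

\subsection{Bodies near a simplex}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
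Use the coordinates of Section~\ref{sec:main}, with $\Delta$ a simplex of least
volume containing $K$, and let $z$ now denote the centroid of $K$. We may assume
$K\ne\Delta$, so that $\varepsilon>0$. The centroid of $\Delta$ is $0$, and every
coordinate lies in $[-1,n]$ on $\Delta$. Therefore
\[
\gamma=\max_j|z_j|\;\le\;\frac{n\varepsilon}{1-\varepsilon}.
\]
By Lemma~\ref{lem:bm}, the numbers $\delta$, $\varepsilon$ and $\gamma$ tend to
$0$ as $d(K)\to1$. So Proposition~\ref{prop:loss} applies once $\eta_n$ is small.

For $w\in H$ near $0$, inclusion--exclusion over the constraints $x_j\le1+2w_j$
gives
\[
\frac{\Vol\bigl(\Delta\cap(2w-\Delta)\bigr)}{\Vol(\Delta)}
=\sum_{A\subseteq\{1,\ldots,n+1\}}(-1)^{|A|}
\Bigl(1-\frac2{n+1}\sum_{j\in A}(1+w_j)\Bigr)_+^n .
\]
Since $n\ge2$, this function of $w$ has a locally Lipschitz gradient. It is
invariant under permutations of the coordinates, so its gradient on $H$ vanishes
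at $0$. Hence, for a constant $C_n$ depending only on $n$,
\[
\Vol\bigl(\Delta\cap(2z-\Delta)\bigr)\ge(1-C_n\varepsilon^2)\Vol(J).
\]
Proposition~\ref{prop:loss} then gives
\[
\Vol\bigl(K\cap(2z-K)\bigr)\;\ge\;
\Bigl(1-\varepsilon+\frac\varepsilon{7n}-C_n\varepsilon^2\Bigr)
\sigma_n\Vol(\Delta).
\]
For small $\eta_n$, the right side exceeds $\sigma_n\Vol(K)$.
\end{proof}

\subsection{Polytopes with few facets}

We build $K\cap-K$ by adding the reflected facets one at a time. Each cut moves
the centroid, and we compensate with an exponential weight. For a convex body $P$
with $0$ in its interior, put
\[
\Psi(P)=\min_{\xi\in\R^n}\int_Pe^{\xi\cdot x}\,dx .
\]
The integral is strictly convex and coercive in $\xi$. Its minimizer is the
unique $\xi$ for which the weight $e^{\xi\cdot x}$ on $P$ has barycenter $0$. Thus
$\Psi(P)\le\Vol(P)$, with equality when $P$ has centroid $0$. Liu, Sun and Xiong
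\cite{liusunxiong} use the same functional. Tracking such a minimum through one
constraint at a time is modeled on Gurvits's capacity method \cite{gurvits}.

\begin{lemma}\label{lem:cut}
If $P\subseteq\{x:a\cdot x\ge-1\}$, then
\[
\Psi\bigl(P\cap\{a\cdot x\le1\}\bigr)\ge\tfrac2e\,\Psi(P).
\]
\end{lemma}

\begin{proof}
Let $h=\max_Pa\cdot x$. We may assume $h>1$. For $1\le s\le h$ put
$P_s=P\cap\{a\cdot x\le s\}$ and $G(s)=\log\Psi(P_s)$. The minimizer $\xi_s$ is
continuous in $s$.

Let $q_s$ be the density of $a\cdot X$, where $X$ has density proportional to
$e^{\xi_s\cdot x}$ on $P_s$. Then $q_s$ is supported in $[-1,s]$ and has mean
$0$. It is log-concave by Pr\'ekopa's theorem, and it is left-continuous at $s$
when $s<h$. The derivative of the integral in $\xi$ vanishes at $\xi_s$, so
differentiating the minimum in $s$ gives
\[
G'(s)=q_s(s)\qquad(1<s<h).
\]

Define $G^*$ and $q_s^*$ in the same way for the interval $[-1,h]\subset\R$, with
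$a=1$. Then $q_s^*$ is the log-affine density on $[-1,s]$ with mean $0$. We claim
that $q_s(s)\le q_s^*(s)$. Suppose not. Since $q_s/q_s^*$ is log-concave, the set
$\{q_s>q_s^*\}$ is an interval of positive length with right endpoint $s$. If
$x_0$ is its left endpoint, then
\[
\int_{-1}^s(x-x_0)\bigl(q_s(x)-q_s^*(x)\bigr)\,dx>0 .
\]
This is impossible, because the two densities have equal mass and equal mean.

Consequently $G(h)-G(1)\le G^*(h)-G^*(1)$. Finally $G^*(1)=\log2$, while
$G^*(h)\le\log\int_{-1}^\infty e^{-x}\,dx=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
Write $K=\bigcap_{i=1}^N\{a_i\cdot x\ge-1\}$. Intersecting successively with the
halfspaces $\{a_i\cdot x\le1\}$ produces $K\cap-K$. By $N$ applications of
Lemma~\ref{lem:cut},
\[
\Vol(K\cap-K)\ge\Psi(K\cap-K)\ge(2/e)^N\Psi(K)=(2/e)^N\Vol(K).\qedhere
\]
\end{proof}

\section{Questions}\label{sec:questions}

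\begin{question}
Is there an absolute $c>0$ such that $\rho(K)\ge\sigma_n$ whenever $K$ fills a
fraction $1-c$ of some simplex containing it? Our radius $n^{-2}$ comes from
balancing a gain of order $1/n$ against errors of order $n\delta$. Since
Proposition~\ref{prop:compare} is sharp, progress seems to require a different
choice of $\Delta$ or finer control of these errors.
\end{question}

\begin{question}
Can $N$ be replaced by $n+o(n)$ in the exponent of Theorem~\ref{thm:facets}, for
all convex bodies? The proof charges every facet the full cost $\log(e/2)$. One
would like to charge it in proportion to its cone volume.
\end{question}

\begin{question}
Does every convex body in $\R^3$ contain a centrally symmetric set with half its
volume? By Corollary~\ref{cor:bm}, any counterexample lies at a definite distance
from the tetrahedra.
\end{question}

\end{document}
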